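\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Max}{\mathcal{M}}
\newcommand{\Ga}{\mathcal{G}}

\begin{document}

\title{Accuracy of Diffusion along Stable Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in smooth incompressible planar flows the advection--diffusion
equation reduces, in the chaotic region, to a heat equation along stable
manifolds.  The reduction holds up to any multiple of $\log\Pe$, where $\Pe$ is
the P\'eclet number.  For a class of random flows that includes the sine flow
it holds for all time, and the largest mean error is $\Pe^{-1/4+o(1)}$.  The
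previously proposed error $\Pe^{-1/2}$ is valid, up to logarithms, for
uniformly hyperbolic flows, but fails in general because of tangencies between
stable manifolds and scalar striations.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Heat, salt and chemical species spread through a fluid by stirring and
diffusion together.  When particle paths are chaotic~\cite{Aref}, stirring
draws the concentration field into exponentially thin striations, and even a
very weak diffusion soon erases them.  Resolving these striations is expensive,
so reduced descriptions of known accuracy are valuable.

Building on work of Tang and Boozer~\cite{TangBoozer}, Thiffeault~\cite{T03}
derived such a description in Lagrangian coordinates: a one-dimensional
diffusion equation on each stable manifold.  From the size of the discarded
terms he estimated its error as $\Pe^{-1/2}$.  He also argued that it must be
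abandoned at $t_2=\lambda^{-1}\log\Pe$, where $\lambda$ is the Lyapunov
exponent.  This is only twice the time at which diffusion first matters.

This paper establishes two results.  The first is a proof of the reduction that
does not stop at $t_2$.  For any smooth, spatially periodic flow whose Lyapunov
exponents exist, the error in the chaotic region tends to zero up to an
arbitrary multiple of $\log\Pe$.  No ergodicity, mixing or uniform
hyperbolicity is assumed.  The second is the exact exponent of the error in
renewing random flows.  It is $1/4$, whatever the stretching statistics, and
the bound is uniform over all times.  Unlike the formal derivation in
Ref.~\cite{T03}, our proofs are restricted to incompressible flows in two
dimensions with constant diffusivity.

\section{The Reduced Equation and Its Error}
\label{sec:reduced}

In this section we state the reduced equation and bound its error for a given
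velocity field.  One-dimensional models of mixing usually linearize the flow
about a trajectory~\cite{Ranz,Antonsen}, and the full Lagrangian equation has
been treated perturbatively near the cat map~\cite{T04}.  The rigorous
reductions in Lagrangian coordinates known to us are averaging
theorems~\cite{Krol,KS}.  For general flows, Karrasch and Schilling~\cite{KS}
obtain an error $O(\Pe^{-2})$ on a fixed time interval, during which a
vanishing fraction of the variance decays.  On logarithmic times there are
rigorous bounds on the decay of norms in particular flows~\cite{BBPS,ELM}, but
these do not identify the concentration field.  We know of no earlier error
bound for the stable-manifold equation.

\subsection{Formulation}

Consider
\begin{equation}
 \partial_t\phi+v\cdot\nabla\phi=\kappa\nabla^2\phi,\qquad \phi(0)=f,
 \label{eq:ad}
\end{equation}
in the plane, with $\kappa=\Pe^{-1}\le1/2$, and put $\eps=\sqrt\kappa$.  The
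velocity is divergence-free and piecewise continuous in time, with uniformly
bounded spatial derivatives of orders one to four.  The datum $f$ is bounded
with its first two derivatives.  In the \emph{periodic} case $v$ and $f$ live on
$\mathbb R^2/2\pi\mathbb Z^2$, and norms use normalized area.  Positive
constants $c,C$ may depend on $f$ and on the bounds or law of $v$, but not on
$t$ or $\kappa$.  We write $\zeta$ and $Z$ for standard Gaussian variables on
the line and the plane, and $\langle\cdot\rangle$ for Gaussian and Brownian
averages.

Let $\Phi_{s,t}$ carry positions at time $s$ to positions at time $t$.  Along
the trajectory $x_t=\Phi_{0,t}(a)$ let $M_{s,t}=D\Phi_{s,t}(x_s)$ and
$\Lambda_t=\|M_{0,t}\|$.  Quantities attached to a trajectory at time $t$ are
viewed as functions of either $a$ or $x_t$.  The trajectory is \emph{chaotic} if
$\lambda=\lim t^{-1}\log\Lambda_t$ exists and is positive.

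As shown below, a chaotic trajectory carries unit stable vectors $e_t$, with
$M_{0,t}e_0=p_te_t$ and $0<p_t\to0$.  Moreover, for each real $u$ exactly one
trajectory $y_s$ satisfies
\begin{equation}
 y_s-x_s=u\,M_{t,s}e_t+o(p_s),\qquad s\to\infty.
 \label{eq:leaf}
\end{equation}
The curve $\gamma_t(u)=y_t$ is the stable manifold, and
$\Phi_{0,t}(\gamma_0(u))=\gamma_t(p_tu)$.  Thus $u$ is the affine parameter of
Refs.~\cite{KL,BRH}.  Its derivative with respect to arc length is the limiting
ratio of the contraction factors at $\gamma_0(u)$ and at $a$, which is the
parallel coefficient of expansion of Ref.~\cite{T03}.  Thiffeault's equation is
therefore
\begin{equation}
 \partial_t\Theta=\kappa\Lambda_t(a)^2\,\partial_u^2\Theta,\qquad
 \Theta(0,u)=f(\gamma_0(u)).
 \label{eq:1d}
\end{equation}
He leaves the reference point $a$ arbitrary.  We always place it on the
trajectory where the concentration is wanted, so the prediction for
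$\phi(t,x_t)$ is
\begin{equation}
 \psi(t,x_t)=\Theta(t,0)
 =\bigl\langle f\bigl(\gamma_0(\sqrt{2K_t}\,\zeta)\bigr)\bigr\rangle,
 \qquad K_t=\kappa\int_0^t\Lambda_s^2\dd s .
 \label{eq:psi}
\end{equation}

A flow on the plane is \emph{uniformly hyperbolic} if it has two invariant
direction fields, at an angle bounded below, one contracted and one stretched
exponentially with uniform constants.  Small smooth perturbations of a pure
strain are examples.  In this case $\psi$ is defined everywhere.

\begin{theorem}\label{th:general}
(a) In the periodic case, suppose that $\lambda(a)$ exists almost everywhere,
as it does for every time-periodic flow.  Then for every $R>0$,
\[
 \lim_{\Pe\to\infty}\ \sup_{t\le R\log\Pe}\
 \int_{\lambda(a)>0}|\phi-\psi|(t,x_t)\dd a=0 .
\]
(b) For a uniformly hyperbolic flow,
$\|\phi(t)-\psi(t)\|_\infty\le C(t+\log\Pe)^C\,\Pe^{-1/2}$ for all $t\ge0$.
\end{theorem}

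The error is controlled by three quantities, each at least one:
\begin{equation}
 Q_t=\max_{0\le s\le r\le t}\frac{\|M_{t,r}\|}{\|M_{t,s}\|},\qquad
 A_t=\Lambda_tp_t,\qquad
 \ell_t=1+\sup_{s\ge t}\int_s^\infty\|M_{r,s}\|\frac{p_r^2}{p_sp_t}\dd r .
 \label{eq:QAl}
\end{equation}
Their meaning is discussed in Section~\ref{sec:phys}.  We compare both $\phi$
and $\psi$ with a blurred copy of the nondiffusive solution
$\theta_t=f\circ\Phi_{t,0}$,
\begin{equation}
 H_t(x)=\langle\theta_t(x+\sigma_t(x)Z)\rangle,\qquad
 \sigma_t=\sqrt{2K_t}/\Lambda_t .
 \label{eq:H}
\end{equation}
Coarse-graining is a familiar heuristic substitute for diffusion~\cite{P00}.
What matters here is the exact local width $\sigma_t$.  Note that
$\sigma_t\ge c\eps$ for $t\ge1$, and that
\begin{equation}
 \psi(t,x)=\langle\theta_t(\gamma_t(A_t\sigma_t\zeta))\rangle .
 \label{eq:psiE}
\end{equation}

Time will be cut into steps of length at most $d\ge1$.  With $t$ the final time,
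set $T=\ee^{d}(t+\log\Pe)$.  We write $X\lesssim Y$ for $X\le CT^CY$, and
\[
 [X]=\min(1,CT^CX).
\]
We call $X$ \emph{small} if $X<1/(CT^C)$ for a sufficiently large $C$.

\subsection{The tangent map and the stable manifold}

Identify the plane with $\mathbb C$.  For a fixed base time $t$ write
\[
 M_{t,s}\xi=\alpha_s(\xi+\mu_s\bar\xi),\qquad
 L_s=|\alpha_s|=(1-|\mu_s|^2)^{-1/2},\qquad \|M_{t,s}\|=L_s(1+|\mu_s|).
\]
If $Dv(s,x_s)\xi=\ii\omega_s\xi+\beta_s\bar\xi$, the variational equation gives
$\dot\mu_s=\beta_s/\alpha_s^2$.  Multiplying out $M_{t,s}M_{t,r}^{-1}$ gives
\begin{equation}
 \|M_{r,s}\|=b+\sqrt{1+b^2},\qquad
 b=L_rL_s|\mu_r-\mu_s|\le CL_rL_s\Bigl|\int_r^sL_i^{-2}\dd i\Bigr| .
 \label{eq:comp}
\end{equation}

Take base time zero.  If $\lambda$ exists, then \eqref{eq:comp} and
$\|M_{s,t}\|\ge\Lambda_t/\Lambda_s$ give
$\|M_{t,s}\|=\|M_{s,t}\|=\ee^{\lambda(t-s)+o(t)}$, uniformly for $s\le t$.  If
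$\lambda>0$, then $\mu_s$ converges to a point $\mu_\infty$ of the unit circle.
Choosing $e_0^2=-\mu_\infty$ gives
$p_t=L_t|\mu_t-\mu_\infty|=\ee^{-\lambda t+o(t)}$, the lower bound being
$p_t\ge1/\Lambda_t$.  Hence
\begin{equation}
 Q_t=\ee^{o(t)}\quad(\lambda\ge0),\qquad
 A_t,\ \ell_t=\ee^{o(t)}\quad(\lambda>0).
 \label{eq:tempered}
\end{equation}
In a uniformly hyperbolic flow $\|M_{s,t}\|$ is comparable to
$p_s/p_t\ge c\,\ee^{c(t-s)}$, so all three quantities are bounded.  In both
cases $p_t\ell_t\to0$.

The manifold is obtained by Perron's method~\cite{BP}.  Let
$R_r(\xi)=v(r,x_r+\xi)-v(r,x_r)-Dv(r,x_r)\xi$ and consider
\begin{equation}
 \xi_s=uM_{t,s}e_t-\int_s^\infty M_{r,s}R_r(\xi_r)\dd r,\qquad s\ge t,
 \label{eq:perron}
\end{equation}
in the norm $\sup_s|\xi_s|p_t/p_s$.  The integral is $o(p_s)$, and no nonzero
solution of the linearized flow is $o(p_s)$.  So \eqref{eq:perron} is
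equivalent to \eqref{eq:leaf} for the trajectory $y_s=x_s+\xi_s$.  The
nonlinear term vanishes to second order at $\xi=0$.  Since $p_r/p_t\le C\ell_t$,
its second and third derivatives are bounded by $C\ell_t$ and $C\ell_t^2$.  The
contraction principle gives a solution for $|u|\le c/\ell_t$, with
\begin{equation}
 \gamma_t'(0)=e_t,\quad |\gamma_t''|\le C\ell_t,\quad
 |\gamma_t'''|\le C\ell_t^2,\quad
 \gamma_t''(0)=-\int_t^\infty M_{r,t}\,D^2v(M_{t,r}e_t,M_{t,r}e_t)\dd r .
 \label{eq:gamma}
\end{equation}
Existence and uniqueness for every $u$ follow by starting at a late time and
flowing back, because $p_t\ell_t\to0$.

\subsection{Neighboring trajectories}

Fix $t$ as the base time, regard everything as a function of $x=x_t$, and drop
the subscript on $Q,A,\ell,\sigma,\theta$.  Using $L_s$ instead of
$\|M_{t,s}\|$ in \eqref{eq:QAl} changes $Q$ by at most a factor of two, and we
do so.  Derivatives of stretching factors grow exponentially in
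time~\cite{T02}.  The next lemma avoids this growth by differentiating only the
recent history of a trajectory.  We write $\Delta$ for the difference between
values at two points $x$ and $y$.

\begin{lemma}\label{lem:two}
Let $h=|x-y|$ and $q=Q(x)+Q(y)$.  Then
\begin{equation}
 \sigma\lesssim\eps Q,\qquad |\Delta\mu_0|\lesssim q^3h,\qquad
 |\Delta\sigma|\lesssim\eps q^4h,\qquad
 |\Delta\theta|\lesssim Q(x)^3\Lambda_t(x)\,h .
 \label{eq:two}
\end{equation}
\end{lemma}

\emph{Proof.}  For $s\le r\le t$, \eqref{eq:comp} gives
$\|M_{r,s}\|L_r\lesssim Q^2L_s$.  Inserting this in
$\partial_\xi M_{t,s}=\int_t^sM_{r,s}D^2v(M_{t,r}\xi,M_{t,r}\,\cdot\,)\dd r$,
we get
\begin{equation}
 \|\partial_\xi M_{t,s}\|\lesssim Q^2L_s\max_{s\le r\le t}|M_{t,r}\xi| .
 \label{eq:dist}
\end{equation}
Let $\hat L_s=\max_{s\le r\le t}L_r$, so that $\hat L_s\le QL_i$ for all
$i\le s$.  Then
\begin{equation}
 |\nabla\log L_s|\lesssim Q^2\hat L_s,\qquad
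 |\nabla\dot\mu_s|\lesssim Q^2\hat L_s/L_s^2\le Q^3 .
 \label{eq:grad}
\end{equation}
These bounds use only the ratios $L_r/L_i$ with $s\le i\le r\le t$.  Next, with
$m_s=L_s(\mu_s-\mu_0)$, \eqref{eq:comp} gives
\begin{equation}
 \rho_s:=\frac{\Lambda_s}{\Lambda_t}
 =\frac{|m_s|+(|m_s|^2+L_0^{-2})^{1/2}}{1+|\mu_0|},\qquad
 |m_s|\le CL_s\int_0^sL_i^{-2}\dd i\lesssim\frac{Q}{\min_{i\le s}L_i}.
 \label{eq:rho}
\end{equation}
Thus $\rho_s\lesssim Q$.  Since $\sigma^2=2\kappa\int_0^t\rho_s^2\dd s$, the
first claim follows.

The other claims are trivial unless $q^2h$ is small.  Put $L_*=1/(CT^Cq^2h)>1$,
with $C$ large.  Let $\tau$ be the largest $s\in[0,t]$ with $L_s(x)=L_*$, or
$\tau=0$ if there is none.  Move along the segment from $x$ to $y$.  As long as
$|\log L_s-\log L_s(x)|\le1$ for all $s\in[\tau,t]$, \eqref{eq:grad} gives
$|\nabla\log L_s|\lesssim q^2L_*$ for those $s$, so the change is at most $1/2$.
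By continuity this holds on the whole segment.  Therefore, for $s\ge\tau$,
\begin{equation}
 |\Delta\log L_s|\lesssim q^2\hat L_sh,\qquad
 |\Delta\dot\mu_s|\lesssim q^2\hat L_sL_s^{-2}h .
 \label{eq:recent}
\end{equation}
If $\tau>0$, then $L_\tau$ is comparable to $L_*$ at both $x$ and $y$.  At both
points the definition of $Q$ gives
\begin{equation}
 L_s^{-1}\le Cq/L_*\lesssim q^3h,\qquad s\le\tau .
 \label{eq:remote}
\end{equation}
As $|\dot\mu_s|\le C/L_s$, these two estimates show that $|\Delta\mu_0|$ and
$|\Delta L_0^{-1}|$ are $\lesssim q^3h$.

For $s<\tau$, \eqref{eq:rho} and \eqref{eq:remote} give $|m_s|\lesssim q^4h$ at
both points.  For $s\ge\tau$,
\[
 |\Delta m_s|\lesssim q^2h\int_0^s\frac{L_s\hat L_s}{L_i^2}\dd i
 +q^2h\int_\tau^s\frac{L_s\hat L_i}{L_i^2}\dd i
 +L_*\frac{q^2}{L_*^2}\lesssim q^4h .
\]
The three terms come from $\Delta L_s$, from $\Delta\dot\mu$ on $[\tau,s]$, and
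from $\dot\mu$ on $[0,\tau]$.  Hence $|\Delta\rho_s|\lesssim q^4h$ for all $s$,
which bounds $\Delta\sigma$.

For the last claim, repeat the construction of $\tau$ with $Q(x)$ in place of
$q$.  If $\tau=0$, then $|\nabla\theta|\le C\Lambda_t(x)$ on the segment.  If
$\tau>0$, then \eqref{eq:remote} at $x$ gives $1\lesssim Q(x)^3\Lambda_t(x)h$,
and $\theta$ is bounded.  \hfill$\square$

\subsection{Averages across the striations}

Fix $x$.  Let $w$ be a unit vector with $\mu_0(x)\bar w=-|\mu_0(x)|w$, and let
$n\perp w$ be a unit vector.  The vector $w$ is the direction in which fluid
elements have been elongated.  Use coordinates $y=x+bw+zn$.  Let $\Ga_\varsigma$
be the one-dimensional Gaussian density of width $\varsigma$, and set
$F(\varsigma)=\langle\theta(x+\varsigma Z)\rangle$.  Subtracting $\theta(x)$,
differentiating the kernel and using Lemma~\ref{lem:two}, we find
\begin{equation}
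 |F'(\varsigma)|\lesssim Q(x)^3\Lambda_t(x).
 \label{eq:Fprime}
\end{equation}
The next lemma says that every curve crossing the striations sees nearly the
same average, however thin the striations are.

\begin{lemma}\label{lem:graph}
Let $\varsigma>0$, $h=T\varsigma$ and $J\ge1$.  Let $g$ be $C^1$ on $[-2h,2h]$,
with $|g(0)|\le Jh$ and $|g'|\le J$.  Then
\[
 \Bigl|\int_{-2h}^{2h}\theta(x+g(z)w+zn)\,\Ga_\varsigma(z)\dd z-F(\varsigma)\Bigr|
 \le C\kappa+C\bigl\langle\bigl[J^2\varsigma\,(Q(x)+Q(x+\varsigma Z))^3\bigr]\bigr\rangle .
\]
\end{lemma}

\emph{Proof.}  We slide points along the striations, as in proofs of absolute
continuity of holonomy~\cite{BP}.  Define
\[
 V(y)=\frac{w-\mu_0(y)\bar w}{1+|\mu_0(x)|},\qquad V(x)=w .
\]
Direct substitution gives $|M_{t,0}V|\le1/L_0\le2/\Lambda_t$.  Hence
$|V\cdot\nabla\theta|\le C$ and $|M_{t,r}V|\le2\rho_r\lesssim Q$.  By
\eqref{eq:dist}, $\log Q$ changes at a rate $\lesssim Q^3$ along integral
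curves of $V$.  By \eqref{eq:grad}, $|\nabla V|\lesssim Q^3$.

Fix $|b|\le h$.  For $|z|<h$ put $y=x+bw+zn$ and
$\delta(z)=J^2h(Q(x)+Q(y))^3$.  Call $z$ good if $\delta(z)$ is small.  Follow
$V$ from a good point for a time up to $6Jh$ in either direction.  Along this
arc $Q$ stays below $2Q(y)$.  With Lemma~\ref{lem:two} this gives
$|V-w|\lesssim\delta/J$ on the arc.

The $w$-distance to the graph of $g$ is initially at most $3Jh$ and changes at
a rate close to one.  So the arc meets the graph exactly once, at a height
$z^*$ with $|z^*-z|\lesssim\delta h$.  The changes in $\theta$ and in
$\int\nabla\cdot V$ along the arc are $\lesssim\delta$.  The map
$z\mapsto z^*$ is injective, because integral curves do not cross and the
$w$-coordinate is monotone on these arcs.  Liouville's formula reads
\[
 (V\cdot w-g'\,V\cdot n)\big|_{\rm graph}\dd z^*
 =\ee^{\int\nabla\cdot V}\,V(y)\cdot w\dd z .
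\]
Thus $\Ga_\varsigma(z^*)\dd z^*$ and $\Ga_\varsigma(z)\dd z$ agree to relative
accuracy $\lesssim\delta$.

The contributions of the good points and of their images therefore differ by at
most $C\int[\delta]\Ga_\varsigma\dd z$.  The same holds with $\theta$ replaced by
$1$.  The Gaussian mass outside $[-h,h]$ is at most $C\kappa$, so the unmatched
mass on the line, and hence on the graph, is at most
$C\kappa+C\int[\delta]\Ga_\varsigma\dd z$.  Integrating against
$\Ga_\varsigma(b)\dd b$ proves the lemma.  \hfill$\square$

\subsection{Comparison of the solutions}

\emph{The reduced solution.}  We claim that, wherever $\psi$ is defined,
\begin{equation}
 |\psi(t,x)-H_t(x)|\le C[\eps A^2Q\ell]
 +C\bigl\langle[\eps A^2(Q(x)+Q(x+\sigma Z))^4]\bigr\rangle .
 \label{eq:psiH}
\end{equation}
We may assume that $A^2\sigma\ell$ is small.  Let $c_*\in[0,1]$ be the cosine of
the angle between $e_0$ and the direction most contracted by $M_{0,t}$.  The
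singular value decomposition gives
\begin{equation}
 |e_t\cdot n|=c_*/A,\qquad 1-c_*^2\le A^2/\Lambda_t^4 .
 \label{eq:angle}
\end{equation}
If $c_*<1/2$, then $\Lambda_t\le2A$.  By \eqref{eq:psiE} and
Lemma~\ref{lem:two}, both $\psi$ and $H_t$ then differ from $\theta(x)$ by
$\lesssim\kappa+Q^3A^2\sigma$, which suffices.

If $c_*\ge1/2$, put $z(u)=n\cdot(\gamma_t(u)-x)$ for $|u|\le4TA\sigma$.  By
\eqref{eq:gamma}, $z'=\pm c_*/A$ to relative accuracy $\lesssim A^2\sigma\ell$.
So this arc is a graph over $z$ with slope at most $8A$.  The law of
$z(A\sigma\zeta)$ is within $C\kappa+C[A^2\sigma\ell]$ of $\Ga_{c_*\sigma}$ in
total variation.  Lemma~\ref{lem:graph} now compares $\psi$ with
$F(c_*\sigma)$.  Its error term has the required form, since the density of
$c_*\sigma Z$ is at most four times that of $\sigma Z$.  Finally,
\eqref{eq:Fprime} and \eqref{eq:angle} give
$|F(c_*\sigma)-F(\sigma)|\lesssim Q^3A^2\sigma$.  This proves \eqref{eq:psiH}.

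\emph{The exact solution.}  Let $S_{t,t'}$ be the propagator of \eqref{eq:ad}
and let $\chi_t=[\eps Q_t^4]$.  Let $\Max$ be the Hardy--Littlewood maximal
operator, which dominates all isotropic Gaussian averages.  For
$1\le t\le t'\le t+d$ and $x'=\Phi_{t,t'}(x)$ we claim that
\begin{equation}
 |S_{t,t'}H_t-H_{t'}|(x')\le C\,\Max\chi_t(x)+C\,(S_{t,t'}\chi_t)(x').
 \label{eq:step}
\end{equation}

We have $S_{t,t'}H_t(x')=\langle H_t(Y)\rangle$, where $Y$ is the position at
time $t$ of a diffusing particle run backward from $(t',x')$.  By Gr\"onwall's
inequality, $|Y-x|\lesssim\eps$ except with probability $C\kappa$, and
\[
 \langle|Y-x-\xi|\rangle\lesssim\kappa,\qquad
 \xi=\sqrt{2\kappa}\int_t^{t'}M_{s,t}\dd W_s ,
\]
where $W$ is the driving Brownian motion.  By Lemma~\ref{lem:two}, replacing
the width $\sigma_t(Y)$ by $\sigma=\sigma_t(x)$ in $H_t(Y)$ costs at most
$C\chi_t(x)+C\langle\chi_t(Y)\rangle$.  A blur of fixed width $\sigma$ has
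Lipschitz constant at most $C/\eps$, so replacing $Y$ by $x+\xi$ then costs
$C[\eps]$.  We are left with $\langle\theta_t(x+X_1)\rangle$, where
$X_1=\xi+\sigma Z$.

Put $\sigma'=\sigma_{t'}(x')$.  Then $H_{t'}(x')$ is the integral of
$\theta_t(y)$ against a planar Gaussian of width $\sigma'$, evaluated at
$\Phi_{t,t'}(y)-x'$.  Linearizing this bi-Lipschitz map changes the kernel by
$\lesssim\sigma'\lesssim\sigma$ in $L^1$.  We are left with
$\langle\theta_t(x+X_2)\rangle$, where $X_2=\sigma'M_{t',t}Z$.

The covariance eigenvalues of $X_1$ and $X_2$ lie within a factor $CT^C$ of
$\sigma^2$.  By regression, $X_i=zn+(kz+b)w$, with $|k|\lesssim1$ and with $b$
a Gaussian variable of width $\lesssim\sigma$, independent of $z$.  Condition on
$b$ and apply Lemma~\ref{lem:graph} with $J=CT^C$.  This shows that
$\langle\theta_t(x+X_i)\rangle$ is within $C\Max\chi_t(x)$ of $F(\varsigma_i)$,
where $\varsigma_i$ is the width of $n\cdot X_i$.  Since
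$|M_{s,t}^{\sf T}n|=|M_{t,s}w|$,
\[
 \varsigma_1^2=\sigma^2+2\kappa\int_t^{t'}|M_{t,s}w|^2\dd s,\qquad
 \varsigma_2=\sigma'|M_{t,t'}w| .
\]
The singular value decomposition of $M_{0,t}$ shows that $|M_{t,s}w|$ differs
from $\Lambda_s/\Lambda_t$ by $\lesssim\Lambda_t^{-2}$.  Both widths therefore
equal $\sqrt{2K_{t'}}/\Lambda_t$ up to $\lesssim\sigma\Lambda_t^{-2}$.  By
\eqref{eq:Fprime}, $|F(\varsigma_1)-F(\varsigma_2)|\lesssim\eps Q^4$, and
\eqref{eq:step} follows.

For $t\le1$ both $\phi$ and $H_t$ are within $C\eps$ of $\theta_t$.  The
propagator contracts $L^1$ and $L^\infty$, so the errors \eqref{eq:step} at the
times $s_j=1+jd$ at most add.  For periodic $0\le\chi\le1$, the weak maximal
inequality gives $\|\Max\chi\|_1\le C\Psi(\|\chi\|_1)$, where
$\Psi(m)=m\log(\ee/m)$.  Hence
\begin{equation}
 \|\phi(t)-H_t\|_1\le C\eps+C\sum_{s_j<t}\Psi(\|\chi_{s_j}\|_1).
 \label{eq:phiH}
\end{equation}

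\emph{Proof of Theorem~\ref{th:general}.}  For (b), take $d=1$, sum
\eqref{eq:step} in the maximum norm, and add \eqref{eq:psiH}.

For (a), take $d=\eta\log\Pe$, with $\eta$ so small that $CT^C\le\eps^{-1/2}$
for large $\Pe$.  The sum in \eqref{eq:phiH} then has a bounded number of
terms.  The right side of \eqref{eq:psiH} is at most
$C[\eps(A+Q+\ell)^6]+C\Max[\eps Q^6]$.  By \eqref{eq:tempered}, $Q_t$ is
$\Pe^{o(1)}$ on almost every trajectory, uniformly for $t\le R\log\Pe$.  So are
$A_t$ and $\ell_t$ on chaotic trajectories.  Dominated convergence in $a$ and
the maximal inequality complete the proof.  \hfill$\square$

\section{Physical Interpretation and Statistics of the Error}
\label{sec:phys}

The rate of convergence depends on how often $Q$, $\ell$ and $A$ are large.  We
now explain what each one measures, and estimate it in a standard class of
random flows.

Call a periodic flow \emph{renewing} if it has the following properties.  Its
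restrictions to the intervals $[j,j+1)$, called blocks, are independent and
identically distributed, with a translation-invariant law.  The velocity and
its first four derivatives obey deterministic bounds.  Finally:
\begin{quote}
(D) For each unit vector $\xi$, the direction (modulo $\pi$) of $M_{0,1}\xi$
has a density lying between two positive constants independent of $\xi$.
\end{quote}
The flow is \emph{symmetric} if the law of a block is also invariant under
$v(x)\mapsto-v(-x)$.  We write $\E$ for the average over the velocity.

The sine flow~\cite{P94} alternates the shears $(U\sin(x_2+\omega),0)$ and
$(0,U\sin(x_1+\omega'))$, with independent uniform phases.  For every $U\ne0$ it
is renewing and symmetric, once enough periods are taken as the unit of time.
Only (D) needs checking.  Along a trajectory the shear strengths are
independent, with an arcsine density, which lies in $L^{3/2}$ and is positive
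near zero.  Every direction is turned nondegenerately by at least one of the
two shears.  So the one-period transition density on directions is bounded in
$L^{3/2}$ in its final variable.  The inverse matrices give the same bound in
its initial variable.  By Young's inequality its third and higher iterates are
bounded.  It is also bounded below near the diagonal, so a high iterate is
bounded below everywhere.

We collect some facts about renewing flows.  By translation invariance, the
blocks seen from the successive positions $x_j$ of a particle are again
independent, with the same law.  Property (D) also holds for $M_{1,0}$, because
the angle between $M_{1,0}\xi$ and $\xi'$ is comparable to the angle between
$\xi$ and $M_{0,1}\xi'$.  The map $\Phi_{0,1}$ is not almost surely affine,
since periodicity would make it a translation, contrary to (D).  In particular
its Jacobians preserve no common inner product.  By (D) they preserve no finite
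set of lines.

Under these two conditions, Furstenberg's theorem~\cite{Furstenberg,BL} gives
$\lambda>0$ such that $j^{-1}\log|M_{0,j}\xi|\to\lambda$, almost surely for each
unit $\xi$, and in the mean uniformly in $\xi$.  We deduce that
\begin{equation}
 \E|M_{0,j}\xi|^{-2}\le C,\qquad
 \E|M_{0,j}\xi|^{-q}\le C_q\,\ee^{-c_qj}\quad(0<q<2),
 \label{eq:moments}
\end{equation}
and likewise for $M_{j,0}$.  The first bound follows from (D) and the fact that
$|M\xi|^{-2}$ has angular average one when $\det M=1$~\cite{Zeldovich}.  For
the second, fix $j$ with $\inf_\xi\E\log|M_{0,j}\xi|>0$, expand in small $q$,
and iterate.  H\"older's inequality then covers all $q<2$.

\textbf{(i)} \emph{Reversal of stretching.}  The factor $Q_t$ is the largest
amount by which a fluid element, followed backward, loses stretching that it had
gained.  Such reversals occur at folds of the striations.  For integers
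$s\le r\le t$ we have $\|M_{t,r}\|/\|M_{t,s}\|\le|M_{r,s}\xi|^{-1}$, where the
unit vector $\xi$ depends only on $M_{t,r}$ and so is independent of $M_{r,s}$.
Similarly, $\Lambda_j/\Lambda_t\le|M_{j,t}\xi|^{-1}$ with $\xi$ depending only
on $M_{0,j}$.  Summing \eqref{eq:moments} over these times gives
\begin{equation}
 \E Q_t^2\le C(1+t)^2,\qquad \E\sigma_t\le C\eps .
 \label{eq:EQ}
\end{equation}

\textbf{(ii)} \emph{Bending of the stable manifold.}  The manifold is nearly
straight and uniformly parametrized over a length $c/\ell_t$.  In the frames
$(e_s,e_s^\perp)$ the tangent map is triangular, so for $s\le r$
\[
 \|M_{r,s}\|\le\frac{p_r}{p_s}+\frac{p_s}{p_r}+Cp_sp_r\int_s^rp_i^{-2}\dd i .
\]
Hence $\ell_0\le C\sum_{0\le i\le r}(p_r/p_i)^3p_i$, with $i$ and $r$ integers.
Now $p_i=|M_{i,0}e_i|^{-1}$ and $p_r/p_i=|M_{r,i}e_r|^{-1}$, and each direction
$e_j$ depends only on the blocks after time $j$.  Applying \eqref{eq:moments}
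with $q=1/2$ and then $q=3/2$ gives
\begin{equation}
 \E\ell_j^{1/2}=\E\ell_0^{1/2}\le C\sum_{i\le r}\ee^{-cr}<\infty .
 \label{eq:El}
\end{equation}
Also $\ell_t\le C\ell_{t'}$ whenever $t\le t'\le t+2$.

\textbf{(iii)} \emph{Tangency.}  By \eqref{eq:angle}, $A_t\le1/|e_t\cdot n|$, so
$A_t$ is large only where the stable manifold is nearly parallel to the
striations.  Let $j=\lceil t\rceil$.  Condition on the flow up to time $j$ and
on the blocks after time $j+1$, as seen from the particle.  By (D) for the
remaining block, the direction of $e_t$ has a bounded density.  So,
conditionally, $A_t>y$ has probability at most $C/y$, and
\begin{equation}
 \E\min(1,XA_t^2)\le C\sqrt X,\qquad \E A_t^{1/2}\le C ,
 \label{eq:EA}
\end{equation}
for any $X\ge0$ fixed by the conditioning.

We now combine these estimates, with $d=1$.  By \eqref{eq:EQ},
\[
 \E\|\chi_s\|_1\le\E\|\chi_s^{1/2}\|_1\lesssim\eps^{1/2}\,\E Q_s^2
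 \lesssim\eps^{1/2}.
\]
Since $\Psi$ is concave, \eqref{eq:phiH} gives
$\E\|\phi-H_t\|_1\lesssim\eps^{1/2}$.  Equations \eqref{eq:psiH} and
\eqref{eq:EQ}--\eqref{eq:EA} give
\[
 \E\|\psi-H_t\|_1\lesssim\eps^{1/2}\,\E Q_t^{1/2}\,\E\ell_0^{1/2}
 +\E\|\Max\chi_t^{1/2}\|_1\lesssim\eps^{1/2}.
\]
Thus in every renewing flow
\begin{equation}
 \E\|\phi(t)-H_t\|_1+\E\|\phi(t)-\psi(t)\|_1\le C(t+\log\Pe)^C\,\Pe^{-1/4}.
 \label{eq:poly}
\end{equation}

The exponent has a simple heuristic origin.  A manifold meeting the striations
at a small angle $\vartheta$ must be followed for a length $\eps/\vartheta$ to
cross one diffusive width.  Over that length it bends by about
$\eps^2/\vartheta^2$.  This exceeds the diffusive width when
$\vartheta<\eps^{1/2}=\Pe^{-1/4}$, which happens on a comparable fraction of the
area.

\section{Limits of the Approximation}
\label{sec:limits}

We now remove the growth in time from \eqref{eq:poly} and prove that its
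exponent cannot be improved.

\begin{theorem}\label{th:sharp}
For a renewing flow let
$\mathcal E(\Pe)=\sup_{t\ge0}\E\|\phi(t)-\psi(t)\|_1$.  Then
\[
 \mathcal E(\Pe)\le C(\log\Pe)^C\,\Pe^{-1/4}.
\]
If the flow is also symmetric and $f$ is not constant, then
$\mathcal E(\Pe)=\Pe^{-1/4+o(1)}$.
\end{theorem}

Since $\phi$ and $\psi$ are bounded, the upper bound also applies to the error
in the scalar variance.

\subsection{Long times}

Subtract the mean of $f$.  By \eqref{eq:poly}, it suffices to show that $\phi$
and $\psi$ each obey the upper bound for $t\ge t_*=\lceil\log^2\Pe\rceil$.  We
need the mixing estimate
\begin{equation}
 \E\sum_{k\ne0}|k|^{-1}|\hat\theta_j(k)|^2\le C\ee^{-cj}.
 \label{eq:mix}
\end{equation}
Estimates of this kind are due to Bedrossian, Flynn and
Punshon-Smith~\cite{BFPS}; see also Ref.~\cite{BC}.  We give a short proof under
the present hypotheses.

Translation invariance removes the cross terms between different Fourier modes.
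So $\E|\hat\theta_j(k)|^2$ evolves by a stochastic matrix $P$ on
$\mathbb Z^2\setminus\{0\}$.  Let $W(k)=1/|k|$ and $\hat k=k/|k|$.  The energy
spectrum of $\ee^{\ii k\cdot\Phi_{j,0}}$, rescaled by $|k|$, has characteristic
function
\[
 \int\ee^{\ii k\cdot(\Phi_{j,0}(x+y/|k|)-\Phi_{j,0}(x))}\dd x
 =\int\ee^{\ii\hat k\cdot D\Phi_{j,0}(x)y}\dd x+o(1),\qquad|k|\to\infty .
\]
Its moment of order $-2$ stays bounded, because composition with $\Phi_{j,0}$ is
bounded on $H^{-1}$.  Hence
$|k|(P^jW)(k)=\E|M_{0,j}\hat k^\perp|^{-1}+o(1)$.  By \eqref{eq:moments} we can
fix $j$ so that $P^jW\le W/2$ outside a finite set.

On sequences with norm $\sup|g|/W$, the operator $P$ is then bounded, and $P^j$
is a finite-rank operator plus one of norm at most $1/2$.  If the spectral
radius were at least one, $P$ would have an eigenvector $g$ with eigenvalue of
modulus at least one.  The finite set on which $|g|$ is maximal would be closed
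under $P$.  Those modes would then keep bounded gradients forever,
contradicting $\lambda>0$.  So $P^jW\le C\ee^{-cj}W$ for all $j$, which gives
\eqref{eq:mix}.

Now $|H_{t_*}|\le\sum_k|\hat\theta_{t_*}(k)|\ee^{-c\kappa|k|^2}$, whose mean is
at most $C\eps^{-3/2}\ee^{-ct_*}\le C\eps$.  Since $\|\phi(t)\|_1$ does not
increase, \eqref{eq:poly} at $t_*$ bounds $\phi$ for all $t\ge t_*$.

For $\psi$, let $j=\lfloor t\rfloor$ and label trajectories by $x=x_{j+1}$.  Put
$\Gamma=\Phi_{j+1,j}\circ\gamma_{j+1}$ and $u_0=c/\ell_{j+1}$.  Then
$\psi=\langle\theta_j(\Gamma(\varsigma\zeta))\rangle$, with $\varsigma$
comparable to $A_t\sigma_t\ge c\eps$.  Integrating by parts on $[-u_0,u_0]$, and
bounding the boundary terms and Gaussian tails, we get
\begin{equation}
 |\psi|\le C\eps^{-2}\int_{-u_0}^{u_0}
 \Bigl|\int_0^u\theta_j(\Gamma(u'))\dd u'\Bigr|\dd u
 +C(A_t\sigma_t\ell_{j+1})^{1/2}.
 \label{eq:psilong}
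\end{equation}
The last term has mean at most $C\eps^{1/2}$, by
\eqref{eq:EQ}--\eqref{eq:EA}.

For the first term, let $m=\hat k\cdot\Gamma'$.  By \eqref{eq:gamma}, its total
variation on $[-u_0,u_0]$ is at most $C$.  Write $1$ as the sum of
$m^2/(m^2+\delta^2)$ and $\delta^2/(m^2+\delta^2)$, and integrate the first
piece by parts.  For $|u|\le u_0$ and $0<\delta\le1$ this gives
\[
 \Bigl|\int_0^u\ee^{\ii k\cdot\Gamma}\dd u'\Bigr|
 \le\frac{C}{|k|\delta^2}+\int_{-u_0}^{u_0}\frac{\delta^2}{m^2+\delta^2}\dd u' .
\]
At any fixed point, $D\Phi_{j+1,j}$ has the law of $M_{1,0}$, by translation
invariance and conservation of area.  So, given the flow after time $j+1$, each
$\Gamma'(u')$ has a direction with bounded density, and its length is at least
$c$.  The last integral thus has mean at most $C\delta$.  Take
$\delta=|k|^{-1/3}$.  The left side is at most one, so its mean square is at
most $C|k|^{-1/3}$.

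The pair $(\Gamma-x,u_0)$ is independent of $\theta_j$, and its law does not
depend on $x$.  Parseval's identity in $x$, followed by H\"older's inequality
and \eqref{eq:mix}, yields
\[
 \E\|\psi(t)\|_1\le C\eps^{-2}
 \Bigl(\sum_k|k|^{-1/3}\,\E|\hat\theta_j(k)|^2\Bigr)^{1/2}+C\eps^{1/2}
 \le C\eps^{-2}\ee^{-ct}+C\eps^{1/2}.
\]
For $t\ge t_*$ this is at most $C\eps^{1/2}$, which proves the upper bound.

\subsection{Sharpness of the exponent}

The exact solution at time $t$ depends only on the past of the flow, whereas the
stable manifold depends on its future.  We alter the future and show that
$\psi$ changes.

Fix $0<\eta<1/4$.  Choose an integer $t$ with $\ee^{\lambda t}$ comparable to
$\eps^{-1+2\eta}$, and set $\vartheta=\eps^{(1-\eta)/2}$.  Write $\doteq$ for
equality up to a factor $\eps^{o(1)}$.  Fix a label $a$ with $\nabla f(a)\ne0$.
Let $k_s=M_{s,0}^{\sf T}\nabla f(a)$, $\nu=k_t/|k_t|$, and
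\[
 B(\xi)=\int_t^{t+1}M_{r,t}D^2v(M_{t,r}\xi,M_{t,r}\xi)\dd r
 =M_{t+1,t}\,D^2\Phi_{t,t+1}(x_t)(\xi,\xi).
\]
The cubic form $\xi^\perp\cdot B(\xi)$ is nonzero with positive probability.
Otherwise, by translation invariance, $\Phi_{t,t+1}$ would almost surely take
all lines to lines, and would be affine.

Let $\Omega$ be the event that
\begin{enumerate}
\item $\Lambda_s\doteq|k_s|\doteq\ee^{\lambda s}$, uniformly for $0\le s\le t$;
\item $|\nu\cdot B(\nu^\perp)|\ge c$;
\item $\ell_{t+2}\le C$;
\item $\vartheta\le|\nu\cdot e_t|\le2\vartheta$.
\end{enumerate}
For a suitable deterministic $o(1)$, the first condition has probability
tending to one, by Furstenberg's theorem.  The second has probability at least
$c$, since the direction of $\nu$ is independent of $B$ and has a density
bounded below.  The third is independent of these and has probability at least
$1/2$.  Given all the other blocks, (D) for the block $[t+1,t+2)$ gives the
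fourth a probability at least $c\vartheta$.  So $\Omega$ has probability at
least $c\vartheta$.

Put $b_s=\ee^{\lambda(t-s)}$.  On $\Omega$, \eqref{eq:comp} gives
$\|M_{r,s}\|\doteq b_s/b_r$ for $s\le r\le t$.  The product
$k_s\cdot M_{t,s}e_t$ is constant in $s$, and
$|M_{t,s}\nu^\perp|=|k_s|/|k_t|$.  Hence, up to factors $\eps^{o(1)}$,
\[
 \vartheta b_s\le p_s/p_t\le b_s^{-1}+\vartheta b_s,\qquad 0\le s\le t .
\]
In particular $p_t\doteq1/(\vartheta b_0)$.  Consider the integral defining
$\ell_0$, still ignoring factors $\eps^{o(1)}$.  For $s\le r\le t$ its integrand
is at most
\[
 p_t\,\frac{b_s}{b_r}\,\frac{(b_r^{-1}+\vartheta b_r)^2}{\vartheta b_s}
 \le2p_t(\vartheta^{-1}+\vartheta b_0).
\]
The range $r>t$ contributes at most $p_t\ell_t/\vartheta$, as one sees by
writing $M_{r,s}=M_{t,s}M_{r,t}$ when $s\le t$.  Since
$\vartheta^2b_0\doteq\eps^\eta$, we obtain
\begin{equation}
 \ell_0\le\eps^{-\eta-o(1)},\qquad K_t\doteq\eps^{4\eta},\qquad
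 p_t^2\,|k_t\cdot B(e_t)|\doteq\eps^{-\eta}.
 \label{eq:sizes}
\end{equation}

Now view each block from the particle.  Replace $v(y)$ by $-v(-y)$ in the block
$[t,t+1)$, and leave the others as they are.  Mark the new quantities with a
tilde.  By symmetry the new flow has the same law.  The value $\phi(t,x_t)$ is
unchanged.  So are all tangent maps along the trajectory, and therefore $e_0$,
$K_t$ and $\ell_0$.  But $D^2v$ changes sign during that block, so
\eqref{eq:gamma} gives
\[
 \tilde\gamma_0(u)-\gamma_0(u)=u^2p_t^2M_{t,0}B(e_t)+O(\ell_0^2|u|^3),
 \qquad|u|\le c/\ell_0 .
\]
On $\Omega$ we have $\ell_0\sqrt{K_t}\le\eps^{\eta-o(1)}$.  The Gaussian weight
in \eqref{eq:psi} outside this range is thus smaller than any power of $\eps$.
Expanding $f$ about $a$ and using \eqref{eq:sizes},
\[
 \tilde\psi-\psi=2K_tp_t^2\,k_t\cdot B(e_t)+O(\eps^{4\eta-o(1)}),
 \qquad\text{so}\qquad|\tilde\psi-\psi|\doteq\eps^{3\eta}.
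\]
At the point $(t,x_t)$ we conclude that
\[
 2\,\E|\phi-\psi|=\E|\phi-\psi|+\E|\phi-\tilde\psi|
 \ge\E|\tilde\psi-\psi|\ge\eps^{1/2+5\eta/2+o(1)} .
\]
The time $t$ does not depend on $a$, so Fatou's lemma gives
$\E\|\phi(t)-\psi(t)\|_1\ge\eps^{1/2+3\eta}$ for small $\eps$.  As $\eta$ was
arbitrary, Theorem~\ref{th:sharp} is proved.  \hfill$\square$

Appending coordinates in which the velocity vanishes and $f$ is constant changes
neither $\phi$ nor $\psi$.  So a mean error of order $\Pe^{-1/2}$ fails for
some flows in every dimension greater than one.

\subsection{Beyond the time $t_2$}

A small absolute error would say little at late times if the scalar had already
disappeared.  There are flows, however, in which the \emph{relative} error
vanishes up to any prescribed multiple of $t_2$.

Given a renewing flow $v$, consider $v(t,mx)/m$ for a fixed large integer $m$.
It is renewing, with the same $\lambda$ and hence the same $t_2$.  Take
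$f=\cos x_1$.  The mean propagator over one block commutes with translations,
so it multiplies $\ee^{\ii x_1}$ by the characteristic function of the particle
displacement.  The real part of that number is at least $1-C(m^{-2}+\kappa)$.
For $\kappa\le m^{-2}$, independence of the blocks gives
\[
 \E\|\phi(t)\|_1\ge c\,\ee^{-C_0t/m^2},
\]
with $C_0$ independent of $m$.  By Theorem~\ref{th:sharp}, as $\Pe\to\infty$,
\begin{equation}
 \frac{\E\|\phi(t)-\psi(t)\|_1}{\E\|\phi(t)\|_1}\longrightarrow0
 \qquad\text{uniformly for }\ t\le\frac{m^2\lambda}{5C_0}\,t_2 .
\end{equation}
On this interval the one-dimensional equation follows a solution that decays at
most exponentially.  Slow decay controlled by the largest scales is known to
escape theories based on local stretching~\cite{FH}.

The argument for a breakdown in Ref.~\cite{T03} tests the equation on a single
Fourier mode along the manifold.  By the time $t_2$ that mode is
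superexponentially small, so a large relative error in it is harmless.  The
datum $f\circ\gamma_0$ is not in general a single mode, and its longer
wavelengths survive for longer.

In summary, diffusion along stable manifolds is asymptotically exact in the
chaotic region of a smooth planar flow on every logarithmic time scale.  In
renewing flows it is so for all time.  Its accuracy is limited by tangencies
between the manifolds and the striations, which raise the mean error from
$\Pe^{-1/2}$ to $\Pe^{-1/4}$.  We have not determined the optimal power of the
logarithm, nor upper bounds for compressible or three-dimensional flows.

\end{document}
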